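\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator*{\argmin}{argmin}

\title{Optimal Block Mirror Descent Methods for\\ Nonsmooth, Stochastic and Composite Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the dimension-free complexity of convex optimization over a product of $b$ sets when an oracle call returns one block of a stochastic subgradient. For the nonsmooth problems studied by Dang and Lan, we give a method that calls block $i$ exactly $N_i$ times, for arbitrary integers $N_i\ge0$, and has expected error at most $\sum_iM_iR_i/\sqrt{N_i+1}$. Here $M_i$ bounds the subgradients of block $i$ and $R_i$ is its radius. This is the exact minimax error, including the constant. A second method treats composite problems in which each block has its own smoothness, nonsmoothness, noise and strong convexity. Up to universal constants, it spends on each block only the calls that this block would need in isolation, and a lower bound for all randomized adaptive methods matches it at every accuracy. The second method queries points outside the feasible set. We prove that this is necessary: methods with feasible queries can require $\Omega(b\log b)$ calls where $2b$ suffice.
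\end{abstract}

\section{Introduction}

This paper concerns the convex program
\begin{equation}\label{problem}
\phi^*:=\min_{x\in X}\Big\{\phi(x):=f(x)+\sum_{i=1}^b\chi_i(x^{(i)})\Big\},\qquad X=X_1\times\cdots\times X_b .
\end{equation}
The sets $X_i\subseteq\R^{n_i}$ are closed and convex, and the $\chi_i:\R^{n_i}\to\R$ are known convex functions. The convex function $f$ couples the blocks and is available only through an oracle. A \emph{call of block $i$} at $x$ returns the $i$-th block $G_i(x,\xi)$ of a stochastic subgradient, computed from a fresh sample $\xi$, where
\[
\E[G(x,\xi)]=g(x)\in\partial f(x).
\]

Building on Nesterov's randomized coordinate descent \cite{Nes12}, Dang and Lan \cite{DL} introduced the stochastic block mirror descent (SBMD) method for this model. Suppose that $\chi_i=0$, that $\E\|G_i\|_{i,*}^2\le M_i^2$, and that $D_i$ bounds the initial Bregman distance to a solution in block $i$. Their main theorem gives, after $N$ calls, the expected error
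\begin{equation}\label{DLbound}
\sqrt{2/N}\;\Big(\sum_i\sqrt{D_i}\Big)\Big(\sum_iM_i^2\Big)^{1/2}.
\end{equation}
They also treated strongly convex and composite problems. Deng, Lan and Rangarajan \cite{DLR} used blockwise stepsizes to improve \eqref{DLbound} to
\begin{equation}\label{DLRbound}
O\Big(N^{-1/2}\Big(\sum_i(M_i^2D_i)^{1/3}\Big)^{3/2}\Big).
\end{equation}
For composite problems they use uniform sampling and obtain a weaker bound. Acharya et al.\ \cite{ACMT} showed that adaptive coordinate selection does not help for certain classes defined by one bound on the whole noisy gradient.

More is known when $f$ is smooth and the oracle is exact. Without constraints and without $\chi_i$, accelerated methods allow arbitrary sampling probabilities $p_i$ and have error $O(\sum_iL_iD_i/(p_iN)^2)$, where the $L_i$ are the block Lipschitz constants of $\nabla f$; see Qu and Richt\'arik \cite{QR}, and also \cite{LS,AQRY}. For composite problems, the bounds in \cite{FR,LLX,QR} also involve the initial gap $\phi(x_0)-\phi^*$, which in \cite{QR} is divided by $(N\min_ip_i)^2$. Separate call counts were obtained for two strongly convex blocks by Kovalev, Gasnikov and Malinovsky \cite{KGM}. Nguyen et al.\ \cite{NDPDG} recently obtained separate expected counts for many blocks, and for saddle-point problems. Their setting is smooth, noiseless and unconstrained, their smoothness bound must hold when all blocks move together, and their counts share a logarithmic factor.

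These results suggest a general question. If $f$ is separable, then \eqref{problem} splits into $b$ problems whose errors add up. Can a method do equally well for every jointly convex $f$, however the calls are divided among the blocks? We show that it can. Our contribution has three parts.

Firstly, under the assumptions of \eqref{DLbound}, we give a method that makes $N_i$ calls of block $i$ and satisfies
\begin{equation}\label{main1}
\E[f(\bar x)]-f^*\le\sum_{i=1}^bM_i\sqrt{\frac{2D_i}{N_i+1}}
\qquad\text{for all integers }N_1,\dots,N_b\ge0 .
\end{equation}
This implies \eqref{DLbound} and \eqref{DLRbound}. For every budget vector it is the exact minimax error in high dimension.

Secondly, we consider composite problems in which block $i$ has smoothness $L_i$, nonsmoothness $H_i$, noise $\sigma_i$ and strong convexity $\mu_i\in[0,L_i]$, as defined in Section~\ref{sec:comp}. Put
\begin{equation}\label{defN}
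\cN_i(\epsilon):=1+\sqrt{\frac{L_i}{\mu_i}}\,\log\Big(1+\sqrt{\frac{\mu_iD_i}{\epsilon}}\Big)+\frac{(H_i+\sigma_i)^2D_i}{\epsilon(\epsilon+\mu_iD_i)},
\end{equation}
where the middle term means $\sqrt{L_iD_i/\epsilon}$ if $\mu_i=0$. This is the order of the complexity of one block in isolation (cf.\ \cite{NY,Lan,GL}). For any $\epsilon_1,\dots,\epsilon_b>0$, we reach expected error $O(\sum_i\epsilon_i)$ with $O(\cN_i(\epsilon_i))$ calls of block $i$ in every run. The constants are universal, and neither the initial gap nor $b$ appears. With a matching lower bound, the complexity of \eqref{problem} is of order
\begin{equation}\label{defC}
\cC(\epsilon):=\min\Big\{\sum_i\cN_i(\epsilon_i):\ \epsilon_i>0,\ \sum_i\epsilon_i=\epsilon\Big\}
\qquad\text{for every }\epsilon>0 .
\end{equation}
To our knowledge this is new even for smooth constrained problems with an exact oracle.

Thirdly, the second method returns a feasible point but calls the oracle outside $X$. We show that no method whose queries stay in $X$ has the same guarantee. This applies to SBMD and to the composite methods of \cite{FR,LLX,QR}, however they are tuned or restarted.

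Sections~\ref{sec:ns} and~\ref{sec:comp} present the two methods. Section~\ref{sec:low} contains the lower bounds, and Section~\ref{sec:end} concludes.

\subsection{Notation and terminology}

Let $n=\sum_in_i$, let $U_i$ embed $\R^{n_i}$ as the $i$-th block of $\R^n$, and write $x^{(i)}=U_i^Tx$ and $g_i=U_i^Tg$. Oracles and methods are measurable. Block $i$ has a norm $\|\cdot\|_i$ with dual $\|\cdot\|_{i,*}$, and a continuously differentiable function $\omega_i$ that is $1$-strongly convex on $X_i$. Set
\[
V_i(z,u)=\omega_i(u)-\omega_i(z)-\ip{\nabla\omega_i(z)}{u-z}\ \ge\ \tfrac12\|u-z\|_i^2 .
\]
We translate the starting point to $0\in X$, and assume that some solution $x_*$ satisfies $V_i(0,x_*^{(i)})\le D_i$ for known $D_i>0$. When only one block is under discussion we drop the index $i$, and write $x_*$ for $x_*^{(i)}$.

For $\eta>0$ the prox-mapping of a block is
\[
\prox(z,G,\eta)=\argmin_{u\in X_i}\{\ip Gu+\chi(u)+\eta V(z,u)\}.
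\]
If $\chi-\mu\omega$ is convex on $X_i$ for some $\mu\ge0$, the optimality condition for $z^+=\prox(z,G,\eta)$ gives the usual three-point inequality: for all $u\in X_i$,
\begin{equation}\label{three}
\ip G{z^+-u}+\chi(z^+)-\chi(u)\le\eta V(z,u)-(\eta+\mu)V(z^+,u)-\tfrac\eta2\|z^+-z\|^2 .
\end{equation}

\section{The stratified method for nonsmooth convex optimization}\label{sec:ns}

In this section $\chi_i=0$, we write $f^*=\phi^*$, and $f$ need only be defined on $X$. For all $x,u\in X$ we assume that
\begin{gather}
\E\|G_i(x,\xi)\|_{i,*}^2\le M_i^2,\qquad i=1,\dots,b,\label{moment}\\
f(u)\ge f(x)+\ip{g(x)}{u-x}+\sum_i\mu_iV_i(x^{(i)},u^{(i)}),\label{strong}
\end{gather}
with $M_i>0$ and $\mu_i\ge0$. Every convex $f$ satisfies \eqref{strong} with $\mu_i=0$. In the strongly convex setting of \cite{DL}, where $f$ has modulus $\mu$ and $V_i(z,u)\le\frac Q2\|z-u\|_i^2$, it holds with $\mu_i=\mu/Q$.

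\subsection{The algorithm}

We let the blocks share a time interval $[0,1)$, which each block divides in its own way. In each of its subintervals a block calls the oracle at a random time, but it moves only when the subinterval ends.

\begin{algo}[Stratified block mirror descent]\label{alg1}
For each block $i$, take an integer $N_i\ge0$, stepsizes $\gamma_{ik}>0$ and weights $\theta_{ik}>0$, $1\le k\le N_i+1$, with $\sum_k\theta_{ik}=1$. Put $t_{ik}=\sum_{l\le k}\theta_{il}$, $I_{ik}=[t_{i,k-1},t_{ik})$ and $z_{i1}=0$. Define a path by $x^{(i)}(s)=z_{ik}$ for $s\in I_{ik}$. Process the indices $(i,k)$ with $k\le N_i$ in increasing order of $t_{ik}$, with a fixed rule for ties:
\begin{enumerate}
\item Draw $\tau_{ik}$ uniformly from $I_{ik}$ and obtain $G_{ik}=G_i(x(\tau_{ik}),\xi_{ik})$.
\item Set $z_{i,k+1}=\prox(z_{ik},G_{ik},1/\gamma_{ik})$.
\end{enumerate}
Output $\bar x=\int_0^1x(s)\,ds$, that is, $\bar x^{(i)}=\sum_k\theta_{ik}z_{ik}$.
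\end{algo}

When $(i,k)$ is processed, the earlier steps have already determined the path on $[0,t_{ik})$. Hence the method is well defined, and all its queries lie in $X$. The path need not be stored. One may draw $\tau_{ik}$ at the start of $I_{ik}$, make the call at that time, and hold the answer until $t_{ik}$. Each event then changes at most one block, so the recursive gradient updates discussed in \cite{DL} remain available.

\subsection{Convergence properties}

\begin{theorem}\label{thm:ns}
Assume \eqref{moment} and \eqref{strong}. Let each block use one of the following rules, the second being allowed when $\mu_i>0$:
\begin{align}
\theta_{ik}&=\frac1{N_i+1},&\gamma_{ik}&=\frac1{M_i}\sqrt{\frac{2D_i}{N_i+1}},&e_i&:=M_i\sqrt{\frac{2D_i}{N_i+1}};\label{ruleA}\\
\theta_{ik}&=\frac{2k}{(N_i+1)(N_i+2)},&\gamma_{ik}&=\frac2{\mu_i(k+1)},&e_i&:=\frac{2M_i^2}{\mu_i(N_i+2)}.\label{ruleB}
\end{align}
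Then Algorithm~\ref{alg1} calls block $i$ exactly $N_i$ times, and $\E[f(\bar x)]-f^*\le\sum_ie_i$.
\end{theorem}

\begin{proof}
For the analysis only, process the indices $(i,N_i+1)$ at the end as well. This does not change $\bar x$. Put
\[
v_{ik}=V_i(z_{ik},x_*^{(i)}),\qquad
\bar g_{ik}=\frac1{\theta_{ik}}\int_{I_{ik}}g_i(x(s))\,ds,\qquad
\zeta_{ik}=\theta_{ik}\ip{\bar g_{ik}-G_{ik}}{z_{ik}-x_*^{(i)}}.
\]
Jensen's inequality and \eqref{strong} give
\[
f(\bar x)-f^*\le\int_0^1[f(x(s))-f^*]\,ds
\le\sum_{i,k}\theta_{ik}\big[\ip{\bar g_{ik}}{z_{ik}-x_*^{(i)}}-\mu_iv_{ik}\big].
\]
By \eqref{three} with $\chi=0$ and Young's inequality,
\[
\ip{G_{ik}}{z_{ik}-x_*^{(i)}}\le\frac{v_{ik}-v_{i,k+1}}{\gamma_{ik}}+\frac{\gamma_{ik}}2\|G_{ik}\|_{i,*}^2 .
\]
In particular all $v_{ik}$ are integrable, by induction. Combining the two displays,
\begin{equation}\label{path}
f(\bar x)-f^*\le\sum_{i,k}\theta_{ik}\Big[\Big(\frac1{\gamma_{ik}}-\mu_i\Big)v_{ik}-\frac{v_{i,k+1}}{\gamma_{ik}}+\frac{\gamma_{ik}}2\|G_{ik}\|_{i,*}^2\Big]+\sum_{i,k}\zeta_{ik}.
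\end{equation}
The steps preceding $(i,k)$ determine the whole path on $I_{ik}$, and $(\tau_{ik},\xi_{ik})$ is independent of them. Thus $G_{ik}$ has conditional mean $\bar g_{ik}$, and the $\zeta_{ik}$ are martingale differences in the order of processing.

Under \eqref{ruleA}, the $v$-terms of block $i$ sum to at most $\theta_{i1}D_i/\gamma_{i1}=e_i/2$, and its gradient terms have mean at most $e_i/2$. Under \eqref{ruleB}, the $v$-terms are a positive multiple of $\sum_k[k(k-1)v_{ik}-k(k+1)v_{i,k+1}]\le0$. The gradient terms then have mean at most $\sum_k\theta_{ik}M_i^2/(\mu_i(k+1))\le e_i$.
\end{proof}

We next choose the budgets when only their sum is prescribed.

\begin{corollary}\label{cor:ns}
With at most $N\ge1$ calls in total, Algorithm~\ref{alg1} attains the expected error
\begin{equation}\label{defPsi}
\Psi(N):=\min_{N_i\in\mathbb Z_+,\ \sum_iN_i\le N}\ \sum_iM_i\sqrt{\frac{2D_i}{N_i+1}}
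\ \le\ \sqrt{\frac2N}\Big(\sum_i(M_i^2D_i)^{1/3}\Big)^{3/2}.
\end{equation}
If all $\mu_i>0$, it also attains $\frac2{N+1}\big(\sum_iM_i/\sqrt{\mu_i}\big)^2$.
\end{corollary}

\begin{proof}
Take $N_i=\lfloor p_iN\rfloor$ for a probability vector $p$. Then $N_i+1\ge p_iN$ and $N_i+2\ge p_i(N+1)$. Choose $p_i\propto(M_i^2D_i)^{1/3}$ for the first bound and $p_i\propto M_i/\sqrt{\mu_i}$ for the second.
\end{proof}

By H\"older's inequality, \eqref{defPsi} never exceeds \eqref{DLbound}. The second bound replaces the factor $b\sum_iM_i^2$ in the strongly convex result of \cite{DL} by $(\sum_iM_i)^2$, which can be smaller by a factor of $b$.

\subsection{Large-deviation properties}

Under the light-tail assumption of \cite{DL}, the fluctuations of the blocks combine in the Euclidean norm of $(e_1,\dots,e_b)$.

\begin{theorem}
Suppose that $V_i(0,\cdot)\le D_i$ on $X_i$ and $\E\exp(\|G_i(x,\xi)\|_{i,*}^2/M_i^2)\le\exp(1)$ on $X$. If all blocks use \eqref{ruleA}, then for every $\lambda>0$, with probability at least $1-2\exp(-\lambda)$,
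\[
f(\bar x)-f^*\le\sum_ie_i+4\Big(3\lambda\sum_ie_i^2\Big)^{1/2}+\lambda\max_i\frac{e_i}{2(N_i+1)} .
\]
\end{theorem}

\begin{proof}
We use \cite[Lemma 2]{LNS}: if martingale differences $\zeta_j$ satisfy $\E[\exp(\zeta_j^2/\nu_j^2)\mid\text{past}]\le\exp(1)$ for constants $\nu_j$, then $\Prob\{\sum_j\zeta_j>t(\sum_j\nu_j^2)^{1/2}\}\le\exp(-t^2/3)$ for $t>0$. The diameter of $X_i$ is at most $2\sqrt{2D_i}$, so
\[
\zeta_{ik}^2\le16\,\theta_{ik}^2D_i\,(M_i^2+\|G_{ik}\|_{i,*}^2).
\]
The lemma therefore applies with $\nu_{ik}^2=32\theta_{ik}^2D_iM_i^2$. These numbers sum to $16\sum_ie_i^2$, and we take $t=\sqrt{3\lambda}$.

Next put $\alpha_i=e_i/(2N_i+2)$ and $\alpha=\max_i\alpha_i$. The gradient terms in \eqref{path} sum to $Y=\sum_{i,k}\alpha_i\|G_{ik}\|_{i,*}^2/M_i^2$. Successive conditioning and Jensen's inequality give $\E\exp(Y/\alpha)\le\exp(\sum_ie_i/(2\alpha))$. Hence $Y\le\frac12\sum_ie_i+\lambda\alpha$ outside an event of probability $\exp(-\lambda)$. Insert both estimates in \eqref{path}.
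\end{proof}

\section{The accelerated method for convex composite optimization}\label{sec:comp}

We now assume that $f$ is convex on $\R^n$, that the oracle may be called anywhere, and that for all $x\in\R^n$ and $h\in\R^{n_i}$,
\begin{gather}
f(x+U_ih)\le f(x)+\ip{g_i(x)}h+\tfrac{L_i}2\|h\|_i^2+H_i\|h\|_i,\label{smooth}\\
\E\|G_i(x,\xi)-g_i(x)\|_{i,*}^2\le\sigma_i^2 .\label{noise}
\end{gather}
Note that \eqref{smooth} moves only one block at a time. We also assume that
\begin{equation}\label{chi}
\chi_i-\mu_i\omega_i\text{ is convex on }X_i,\qquad 0\le\mu_i\le L_i,\qquad L_i>0 .
\end{equation}
The case $H_i=\mu_i=0$ is the smooth composite problem of \cite{DL}, with $f$ given on $\R^n$. A block with $\|g_i\|_{i,*}\le M_i$ satisfies \eqref{smooth} with $H_i=2M_i$ and arbitrarily small $L_i$. In the Euclidean setting, if $f-\sum_i\frac{\mu_i}2\|x^{(i)}\|^2$ is convex, we move the quadratics into the $\chi_i$. The condition $\mu_i\le L_i$ is then automatic.

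\subsection{The algorithm}

For most of its run, a block takes accelerated proximal steps like those of \cite{FR,QR} at Poisson times. The use of Poisson times comes from the continuized method of Even et al.\ \cite{Even}. The difficulty lies in starting without paying for the initial gap, and in stopping within a fixed budget. For both purposes we cover an interval of time with just two weighted calls.

Let $W$ have density $2w$ on $[0,1]$, and let $Y_1,Y_2$ have density $p(v)=6v(1-v)$ on $[0,1]$. These variables and a fair coin are independent. According to the coin, set $t_1=W^3Y_1$ or $t_1=1-W^3+W^3Y_1$. Set
\[
t_2=Y_2,\qquad a_1=W,\qquad a_2=1-W .
\]
We call these two times $t_j$, with their weights $a_j$, a \emph{pair} on $(0,1)$. A pair on $(c,c+h)$, where $c\ge0$, has times $c+ht_j$ and weights $ha_j$. Given $W$ and the coin, let $\lambda_j$ be the hazard rate of the $j$-th time, that is, its density divided by its survival function. For a pair with times $t_j$ and weights $a_j$, put
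\[
\rho(s)=\sum_{j=1}^2a_j\lambda_j(s)\mathbf 1\{s\le t_j\}.
\]

\begin{lemma}\label{lem:pair}
A pair on an interval $I$ of length $h$ satisfies $a_1+a_2=h$ and $\E\rho(s)=1$ for $s\in I$. Moreover,
\[
\E\int_I(\rho-1)^2\,ds\le16h,\qquad\E\sum_ja_j^2/t_j\le7h .
\]
\end{lemma}

\begin{proof}
By scaling, and since $c\ge0$, it suffices to treat $I=(0,1)$. Extend $p$ by zero. The first outcome of the coin contributes to $\E[a_1\lambda_1(s)\mathbf 1\{s\le t_1\}]$ the amount
\[
\frac12\int_0^12w\cdot w\cdot w^{-3}p(s/w^3)\,dw=\frac13\int_s^1\frac{p(v)}v\,dv=(1-s)^2 .
\]
By symmetry the other outcome contributes $s^2$. The second call contributes $\E[1-W]\,p(s)=2s(1-s)$. These three terms sum to $1$.

The survival function of $Y_j$ is $(1-v)^2(1+2v)$, and
\[
\int_0^1\frac{p(v)^2\,dv}{(1-v)^2(1+2v)}=\frac92\log3<5 .
\]
So the two summands of $\rho$ have squared norms in $L^2(ds\times\Prob)$ at most $5\E[W^2/W^3]=10$ and $5\E(1-W)^2=5/6$. Hence $\E\int(\rho-1)^2\le(\sqrt{10}+\sqrt{5/6})^2-1<16$. Finally, $t_1\ge W^3Y_1$ and $\E[1/Y_j]=3$ give $\E\sum_ja_j^2/t_j\le3(2+\frac16)<7$.
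\end{proof}

Fix a block and an accuracy $\epsilon=\epsilon_i>0$ for it. Write \eqref{defN} as $\cN=1+A+S$, where $A$ is the middle term and $S$ the last. Define
\begin{gather*}
\Gamma=H+\sigma,\qquad\ell=L+\frac\Gamma{\sqrt D},\qquad s_0=\min\Big\{1,\frac\epsilon{\ell D}\Big\},\qquad B(s)=\frac\epsilon D+\frac{\mu s}2,\\
\frac1{w(s)}=\frac2s+2\sqrt{\frac L{sB(s)}}+\frac S{\sqrt s},\qquad\Lambda=\int_{s_0}^1\frac{ds}{w(s)} .
\end{gather*}

\begin{algo}[Accelerated block mirror descent]\label{alg2}
Each block draws its schedule of calls, with independent randomness for all blocks and all parts of the schedule:
\begin{enumerate}
\item Draw a pair on $(0,s_0)$.
\item Draw a Poisson process of intensity $1/w(s)$ on $(s_0,1)$. Let $T$ be its $\lceil3\Lambda\rceil$-th point, or $T=1$ if there is no such point. Keep the points $\tau_1<\dots<\tau_m$ in $(s_0,T]$, and put $\tau_0=s_0$ and $\tau_{m+1}=T$.
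\item If $T<1$, draw a pair on $(T,1)$.
\end{enumerate}
Each block maintains a vector $P(s)$ with $P(0)=0$, and $x^{(i)}(s)=P(s)/s$. The calls of all blocks are made in chronological order. A call of block $i$ at time $t$ returns $G=G_i(x(t-),\xi)$. The vector $P$ changes only as follows:
\begin{enumerate}
\item[(a)] At a pair call with time $t$ and weight $a$, compute $z=\prox(0,G,2\ell+La/t)$ and add $az$ to $P$.
\item[(b)] Put $z_0=0$ and $y_0=P(s_0)/s_0$. On $(\tau_k,\tau_{k+1})$, $0\le k\le m$, let $\dot P=y_k$.
\item[(c)] At $\tau_k$, $1\le k\le m$, put $w_k=w(\tau_k)$, compute $y_k=z_k=\prox(z_{k-1},G,B(\tau_k)/w_k)$, and add $w_k(y_k-y_{k-1})$ to $P$.
\end{enumerate}
Output $\bar x=x(1)$.
\end{algo}

Almost surely no two calls coincide. Between events, $x(s)=y+u/s$ for two vectors $y$ and $u$ that change one block at a time. As in \cite{LS,FR}, linear images of the query point can therefore be maintained without full-dimensional work.

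\subsection{Convergence properties}

\begin{theorem}\label{thm:comp}
Assume \eqref{smooth}--\eqref{chi}, and let $\epsilon_1,\dots,\epsilon_b>0$. Algorithm~\ref{alg2} makes at most $44\,\cN_i(\epsilon_i)$ calls of block $i$ in every run, and exactly two if $\epsilon_i\ge\ell_iD_i$. Its output lies in $X$ and satisfies
\[
\E[\phi(\bar x)]-\phi^*\le60\sum_{i=1}^b\epsilon_i .
\]
\end{theorem}

We need two technical lemmas. The first collects the properties of the schedule. We use the compensation formula \cite{Bre}: if $Z$ is predictable and $\E\int_{s_0}^T|Z|\,ds<\infty$, then
\begin{equation}\label{compens}
\E\sum_{k=1}^mw_kZ(\tau_k)=\E\int_{s_0}^TZ(s)\,ds .
\end{equation}

\begin{lemma}\label{lem:sched}
The following hold for each block.
\begin{enumerate}
\item[a)] $w(s)\le s/2$, $Lw(s)^2/s\le B(s)/4$, and $w(t)\le w(s)+(t-s)/2$ for $t\ge s$.
\item[b)] On $\{k\le m\}$, the mean of $\tau_{k+1}-\tau_k$ given the history up to $\tau_k$ is at most $2w(\tau_k)$.
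\item[c)] $\Gamma^2\int_{s_0}^1w(s)/B(s)\,ds\le4\epsilon$.
\item[d)] The total length $s_0+1-T$ covered by pairs has mean at most $2\epsilon/(\ell D)$.
\item[e)] The number of calls is at most $44\cN$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The first two bounds follow from the definition of $w$. Since $w(s)/s$ is nonincreasing, $w(t)-w(s)\le(t-s)w(s)/s$.

b) Fix $s\in[s_0,1]$. Let $\tau$ be the next Poisson point after $s$, with $\tau=\infty$ if there is none, and put $\gamma=\E[\min(\tau,1)-s]$. Since $\tau$ has hazard rate $1/w$, part a) gives $\gamma=\E[w(\tau);\tau<1]\le w(s)+\gamma/2$. Apply the strong Markov property at $\tau_k$.

c) We may assume $\Gamma>0$. Then $w(s)\le\sqrt s/S$, $B(s)\ge s(\epsilon/D+\mu)/2$, and $S(\epsilon/D+\mu)=\Gamma^2/\epsilon$. Hence $\Gamma^2w(s)/B(s)\le2\epsilon/\sqrt s$.

d) If $s_0<1$, the exponential Markov inequality gives $\Prob\{T<1\}\le e^{(e-1)\Lambda-3\Lambda}\le e^{-\Lambda}\le s_0$. So the mean length is at most $2s_0$, which is also true if $s_0=1$.

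e) Put $t=\sqrt{\mu D/\epsilon}$. From $\log(1+t)\ge t/(1+t)$ we get $\sqrt{LD/\epsilon}\le(1+t)A$, and from $\mu\le L$ we get $1+t\le e^A$. Also $\Gamma\sqrt D/\epsilon\le(1+t)\sqrt S$. Thus
\[
\ell D/\epsilon\le A^2e^{2A}+\sqrt S\,e^A\le e^{3\cN},
\]
so $\log(1/s_0)\le3\cN$. Substituting $s=u^2$ and using $\sqrt{3B(u^2)}\ge\sqrt{\epsilon/D}+\sqrt\mu\,u$, we find that the middle term of $1/w$ has integral at most $4\sqrt3A$. Therefore $\Lambda\le6\cN+7A+2S\le13\cN$, and there are at most $4+\lceil3\Lambda\rceil\le44\cN$ calls.
\end{proof}

The second lemma justifies the expectations taken below.

\begin{lemma}\label{lem:int}
The variables $\sup_s\|x(s)\|^2$ and $\sup_s\|g(x(s-))\|^2$ are integrable. So are $\|z\|^2$ and $|\chi(z)|$ for every computed prox point $z$, and $V(z_k,x_*)$ for every Poisson call.
\end{lemma}

\begin{proof}
Let $C$ denote deterministic constants that depend on the data. By convexity and \eqref{smooth}, $f(x)\le\frac1b\sum_if(bU_ix^{(i)})\le C(1+\|x\|^2)$. Hence $\|g(x)\|\le C(1+\|x\|)$ and $\E\|G_i(x,\xi)\|_*^2\le C(1+\|x\|^2)$. Also $\chi(z)\ge\chi(0)-C\|z\|$.

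At a pair call, \eqref{three} with $u=0$ gives $(2\ell+La/t)\|z\|\le2\|G\|_*+C$. Thus both $\|z\|$ and the jump $a\|z\|/t$ of $x$ are at most $C(1+\|G\|_*)$. The same instance of \eqref{three} then gives $|\chi(z)|\le C(1+\|G\|_*^2)$.

At a Poisson call the prox parameter lies between two positive constants. So \eqref{three} with $u=x_*$ and Young's inequality give
\[
V(z_k,x_*)+|\chi(z_k)|\le C\big(1+V(z_{k-1},x_*)+\|G\|_*^2\big).
\]
The jump of $x$ is at most $\|y_k-y_{k-1}\|$. Between events, $x^{(i)}$ moves along a segment towards $0$ or $y_k$. The claim follows by induction over the boundedly many calls.
\end{proof}

The next proposition decouples the blocks. Its main idea is to compare the iterates with a random point whose blocks are independent and have mean $x_*^{(i)}$. For a given block, put
\[
r(s,z)=\ip{g_i(x(s-))}{z-x_*}+\chi(z)-\chi(x_*).
\]
Each call has a time $t$, a weight $a$ (equal to $w_k$ at a Poisson call), a prox point $z$, and a jump $J$ of $P$. Define
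\[
\cR_i=\sum_{\text{calls of block }i}\Big[a\,r(t,z)+\frac L{2t}\|J\|^2+H\|J\|\Big].
\]

\begin{proposition}\label{prop:dec}
We have $\bar x\in X$ and $\E[\phi(\bar x)]-\phi^*\le\sum_i(32\epsilon_i+\E\cR_i)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the output.} Fix a block, and put $w_0=s_0$ and $w_{m+1}=0$. Then
\[
P(1)=\sum_{k=0}^m(w_k+\tau_{k+1}-\tau_k-w_{k+1})\,y_k+\sum_{\text{pair on }(T,1)}az .
\]
The coefficients are nonnegative by Lemma~\ref{lem:sched}a), and they sum to $T+(1-T)=1$. Moreover $y_0$ is a convex combination of the points of the first pair. So $P(1)\in X_i$. Writing $\tilde\chi=\chi-\chi(x_*)$, convexity also gives
\begin{equation}\label{chibound}
\tilde\chi(P(1))\le\sum_{\text{pair calls}}a\tilde\chi(z)+\int_{s_0}^T\tilde\chi(\dot P)\,ds+\sum_{k=1}^mw_k[\tilde\chi(y_k)-\tilde\chi(y_{k-1})].
\end{equation}

\emph{Step 2: the random comparison point.} On the intervals of the pairs of block $i$, let $\rho_i$ be their functions $\rho$. On $(s_0,T)$ let $\rho_i=1$. Put $u^{(i)}(s)=\rho_i(s)x_*^{(i)}$.

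For fixed $s$ the variables $\rho_i(s)$ are independent, because each depends only on the schedule of its own block. By Lemma~\ref{lem:pair}, applied conditionally on $T$, they have mean $1$. Pass from $x_*$ to $u(s)$ one block at a time and apply \eqref{smooth}. Each linear term has mean zero by independence. Hence, for almost every $s$,
\[
\E f(u(s))-f(x_*)\le\sum_i\E\Big[L_iD_i(\rho_i(s)-1)^2+H_i\sqrt{2D_i}\,|\rho_i(s)-1|\Big].
\]
As $\E|\rho-1|\le2$, a pair of length $h$ contributes at most $16hLD+2hH\sqrt{2D}\le16h\ell D$ to the integral of the right side. Lemma~\ref{lem:sched}d) now gives
\begin{equation}\label{ubound}
\E\int_0^1f(u(s))\,ds-f(x_*)\le32\sum_i\epsilon_i .
\end{equation}

\emph{Step 3: the evolution of $F(s)=sf(x(s))$.} Here $P$ denotes the vector of all blocks. We have $F(0+)=0$, since $x(s)=0$ before the first call. On an interval where $P$ is affine, $F$ is convex, and $f(x)+\ip{g(x)}{\dot P-x}$ is a subgradient of $F$ at $s$. So, almost everywhere,
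\[
F'(s)=f(x)+\ip{g(x)}{\dot P-x}\le f(u(s))+\ip{g(x)}{\dot P-u(s)} .
\]
By \eqref{smooth}, a call of block $i$ increases $F$ by at most $\ip{g_i(x(t-))}J+\frac L{2t}\|J\|^2+H\|J\|$. Integrate over $(0,1)$, add \eqref{chibound} for every block, and collect terms. This gives
\begin{equation}\label{master}
\phi(\bar x)-\phi^*\le\int_0^1f(u(s))\,ds-f(x_*)+\sum_i(\cR_i+E_i+E_i'),
\end{equation}
where
\begin{align*}
E_i&=\int_{s_0}^Tr(s,\dot P(s-))\,ds-\sum_{k=1}^mw_k\,r(\tau_k,y_{k-1}),\\
E_i'&=\sum_{\text{pair calls}}a\ip{g_i(x(t-))}{x_*}-\int_{(0,s_0)\cup(T,1)}\rho_i(s)\ip{g_i(x(s-))}{x_*}\,ds .
\end{align*}

\emph{Step 4: both remainders have mean zero.} They are integrable by Lemmas~\ref{lem:pair} and~\ref{lem:int}. Formula \eqref{compens} gives $\E E_i=0$.

For $E_i'$, fix one pair call. Attach the samples $\xi$ to the calls in advance, and condition on all random inputs except the variable $Y_j$ of this call. Its weight $a$ is then fixed, and its time $t$ has a density $q(s)=\lambda_j(s)\Prob\{t\ge s\}$. For $s\le t$, the quantity $\ip{g_i(x(s-))}{x_*}$ equals its value $Z(s)$ in the run from which this call is omitted. The function $Z$ does not depend on $Y_j$. So, conditionally,
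\[
\E[aZ(t)]=\int aZ(s)q(s)\,ds=\E\int a\lambda_j(s)\mathbf 1\{s\le t\}Z(s)\,ds .
\]
Summing over the pair calls gives $\E E_i'=0$. The result follows from \eqref{ubound} and \eqref{master}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
If $\epsilon\ge\ell D$, then $s_0=1$ and only one pair is drawn. In view of Lemma~\ref{lem:sched}e) and Proposition~\ref{prop:dec}, it remains to show that $\E\cR_i\le28\epsilon_i$.

Fix the block. At each call put $\delta=G-g_i(x(t-))$ and $\Delta=H+\|\delta\|_*$. Given all schedules and all earlier answers, $\delta$ has mean zero and $\Delta^2$ has mean at most $\Gamma^2$.

\emph{Poisson calls.} Put $v_k=V(z_k,x_*)$, $d_k=\|z_k-z_{k-1}\|$ and $B_k=B(\tau_k)$. We have $\|J\|=w_kd_k$ for $k\ge2$, and $\|J\|\le w_1(d_1+\|y_0\|)$ for $k=1$. By Lemma~\ref{lem:sched}a),
\begin{equation}\label{jump}
\frac L{2\tau_k}\|J\|^2+H\|J\|\le\frac{B_k}4d_k^2+Hw_kd_k+\mathbf 1\{k=1\}\,w_1\psi(y_0),
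\end{equation}
where $\psi(y)=\frac L2\|y\|^2+H\|y\|$. We postpone the last term. Apart from it, \eqref{three} and the inequality $w_k\Delta d_k-B_kd_k^2/4\le w_k^2\Delta^2/B_k$ bound the contribution of the $k$-th call to $\cR_i$ by
\[
B_kv_{k-1}-(B_k+\mu w_k)v_k+\frac{w_k^2\Delta^2}{B_k}+w_k\ip\delta{x_*-z_{k-1}} .
\]
The inner products have mean zero. By \eqref{compens} and Lemma~\ref{lem:sched}c), the terms $w_k^2\Delta^2/B_k$ have total mean at most $4\epsilon$. The $v$-terms sum to at most
\[
B(\tau_1)D+\mu\sum_{k=1}^m\Big(\frac{\tau_{k+1}-\tau_k}2-w_k\Big)v_k .
\]
By Lemma~\ref{lem:sched}b), the sum has nonpositive mean and $\E\tau_1\le2s_0$. Since $\mu\le\ell$, we get $\E B(\tau_1)D\le\epsilon+\mu s_0D\le2\epsilon$. The Poisson calls thus contribute at most $6\epsilon$, apart from the postponed term.

The variable $w_1\mathbf 1\{m\ge1\}$ is independent of $y_0$ and has mean at most $\E\tau_1/2\le s_0$. By convexity of $\psi$, the postponed term in \eqref{jump} has mean at most $\E\sum a\psi(z)$, summed over the first pair. We account for it by adding $a\psi(z)\ge0$ to the contribution of every pair call.

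\emph{Pair calls.} Apply \eqref{three} with $\eta=2\ell+La/t$ and use $L\le\ell$. The enlarged contribution of a pair call is at most
\[
a\Big[\eta D+\ip\delta{x_*}+2\Delta\|z\|-\frac\ell2\|z\|^2\Big]\le a\Big[\eta D+\ip\delta{x_*}+\frac{2\Delta^2}\ell\Big].
\]
Since $\Gamma^2\le\ell^2D$, its conditional mean is at most $4a\ell D+LDa^2/t$. By Lemma~\ref{lem:pair}, a pair of length $h$ contributes at most $11h\ell D$ in mean. By Lemma~\ref{lem:sched}d), the pairs together contribute at most $22\epsilon$. Hence $\E\cR_i\le28\epsilon_i$.
\end{proof}

Below is the form of the result for prescribed budgets.

\begin{corollary}\label{cor:comp}
Assume \eqref{smooth} and \eqref{noise}. For any integers $N_i\ge2$, Algorithm~\ref{alg2} can be run with at most $N_i$ calls of block $i$ so that, for a universal constant $C$,
\[
\E[\phi(\bar x)]-\phi^*\le C\sum_{i=1}^b\Big[\frac{L_iD_i}{N_i^2}+(H_i+\sigma_i)\sqrt{\frac{D_i}{N_i}}\Big].
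\]
\end{corollary}

\begin{proof}
Use $\mu_i=0$ and $\epsilon_i=L_iD_i/m_i^2+\Gamma_i\sqrt{D_i/m_i}$, where $m_i=\max\{1,N_i/132\}$. If $m_i=1$, then $\epsilon_i=\ell_iD_i$ and there are two calls. Otherwise $44\,\cN_i(\epsilon_i)\le44(1+2m_i)\le N_i$.
\end{proof}

When all $\mu_i=0$, H\"older's inequality shows that $\cC(\epsilon)$ is, up to universal factors,
\[
b+\frac{\big(\sum_i(L_iD_i)^{1/3}\big)^{3/2}}{\sqrt\epsilon}+\frac{\big(\sum_i((H_i+\sigma_i)^2D_i)^{1/3}\big)^3}{\epsilon^2}.
\]
For comparison, the composite result of \cite{DL}, which assumes $H_i=0$, requires on the order of
\[
\frac{b\,[\phi(0)-\phi^*]+b\,(\max_iL_i)\sum_iD_i}\epsilon+\frac{b\,(\sum_i\sigma_i^2)(\sum_iD_i)}{\epsilon^2}
\]
calls.

\section{Lower complexity bounds}\label{sec:low}

In this section the norms are Euclidean, $\omega_i=\frac12\|\cdot\|^2$, and $R_i=\sqrt{2D_i}$. A method may be randomized and may choose its blocks and query points adaptively. It must output a point of $X$. The one-block constructions are variants of classical ones \cite{NY,Nes04}, protected against randomization in the manner of Woodworth and Srebro \cite{WS}.

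We divide block $i$ into $k_i$ slots $x_{ij}\in\R^d$. Let $v_{ij}$ be independent uniform unit vectors in $\R^d$, and put $y_{ij}=\ip{v_{ij}}{x_{ij}}$. Consider an oracle whose answer for block $i$ has $\alpha_{ij}v_{ij}+\alpha'x_{ij}$ in slot $j$, where the scalars are functions of $x$ and of the array $y$ only. A call of block $i$ \emph{exposes} $v_{ij}$ if $\alpha_{ij}\ne0$.

\begin{lemma}\label{lem:hide}
Let $\delta>0$ and $d>N+1$. For any method making at most $N$ calls, the following event has probability at least $1-(N+1)\sum_ik_i/(d\delta^2)$: at every query point and at the output, $|y_{ij}|\le\delta\|x_{ij}\|$ for all $v_{ij}$ not exposed by an earlier call.
\end{lemma}

\begin{proof}
Fix $v=v_{ij}$, and condition on the other vectors and on the randomness of the method. Consider the run in which the term $\alpha_{ij}v$ is deleted from all answers. It agrees with the true run up to and including the query point of the first call that exposes $v$, or up to the output if there is no such call.

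This run sees $v$ only through inner products with adaptively chosen vectors. Including the output, there are at most $N+1$ of them. Orthonormalize them, padding if necessary, to get $q_1,\dots,q_{N+1}$. Given the earlier inner products, the unobserved component of $v$ is uniform on a sphere. So $(\ip v{q_l})_l$ has the law of $N+1$ fixed coordinates of $v$, and $\E\sum_l\ip v{q_l}^2=(N+1)/d$. Apply Markov's inequality and a union bound.
\end{proof}

We call this the \emph{good event}. Its probability tends to $1$ as $d\to\infty$, uniformly over methods.

\subsection{Nonsmooth problems}

The next theorem shows that \eqref{main1} is exact. For one block and deterministic methods, the exact bound is known from Drori and Teboulle \cite{DT}.

\begin{theorem}\label{thm:lowns}
Let $X_i$ be the ball of radius $R_i$ about $0$, let $\chi_i=0$, and consider exact oracles with $\|g_i\|\le M_i$. Take the supremum, over the block dimensions, of the minimax expected error.
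\begin{enumerate}
\item[a)] For methods with at most $N_i$ calls of block $i$, it equals $\sum_iM_iR_i/\sqrt{N_i+1}$.
\item[b)] For methods with at most $N$ calls in total, it lies between $\Psi(N)/4$ and $\Psi(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are Theorem~\ref{thm:ns} and Corollary~\ref{cor:ns}. Put $a_i=M_iR_i$ and
\[
f(x)=\sum_iM_i\max_{j\le k_i}y_{ij}.
\]
The oracle uses the first maximizing index, so each call exposes one vector. The $i$-th summand has minimum $-a_i/\sqrt{k_i}$ on $X_i$. Let $\nu_i$ be the number of calls of block $i$. If $\nu_i<k_i$, some $v_{ij}$ stays unexposed, and on the good event this summand is at least $-\delta a_i$ at the output. So on the good event the error is at least
\begin{equation}\label{lowerr}
\sum_i\frac{a_i}{\sqrt{k_i}}\mathbf 1\{\nu_i<k_i\}-\delta\sum_ia_i .
\end{equation}
For a), take $k_i=N_i+1$, and let $d\to\infty$ and then $\delta\to0$.

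For b), start from $k_i=1$. Then, $4N$ times, add one to a $k_i$ that maximizes $a_ik_i^{-3/2}$. Let $\lambda$ be the final maximum, and put $Z=\sum_ia_i/\sqrt{k_i}$. If $k_i\ge2$, then $a_i(k_i-1)^{-3/2}\ge\lambda$, so $a_i/\sqrt{k_i}\ge\lambda(k_i-1)/2$. Hence $Z\ge2N\lambda$. Since $\mathbf 1\{\nu_i<k_i\}\ge1-\nu_i/k_i$, the first sum in \eqref{lowerr} is at least $Z-N\lambda\ge Z/2$. Finally, the budgets $N_i=\lfloor(k_i-1)/4\rfloor$ show that $\Psi(N)\le2Z$.
\end{proof}

\subsection{Composite problems}

We first prove a one-block bound in a form that can be summed over blocks.

\begin{lemma}\label{lem:one}
Let $b=1$, let $X$ be the ball of radius $R$ about $0$, and let $\chi=\frac\mu2\|\cdot\|^2$. For each $\epsilon>0$ there is a random instance of sufficiently large dimension, satisfying \eqref{smooth}--\eqref{chi}, on which every method with fewer than $\cN(\epsilon)/600$ calls has error at least $\epsilon/4$ with probability at least $1/4$.
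\end{lemma}

\begin{proof}
Put $k=\lceil\cN/600\rceil$, so that the method makes at most $k-1$ calls. If $k\ge2$, then $k\le\cN/300\le\max\{A,S\}/100$. Let $r=\min\{R,\sqrt{\epsilon/\mu}\}$. Then $\mu r^2\le\epsilon$ and $S\le\Gamma^2r^2/\epsilon^2$.

\emph{Case 1: $k=1$, or $k\le S/100$ and $\sigma\ge H$.} Take $f(x)=\pm\epsilon x_1/r$ with a random sign, where $x_1$ is the first coordinate. Add $N(0,\sigma^2)$ noise to that coordinate of the gradient. Then $\phi^*\le-\epsilon/2$. The laws of the observations under the two signs coincide if $k=1$. Otherwise, by Pinsker's inequality, their total variation distance is at most $\sqrt k\,\epsilon/(r\sigma)\le1/5$. So $\phi(\bar x)\ge f(\bar x)\ge0$ with probability at least $2/5$.

\emph{Case 2: $k\le S/100$ and $H\ge\sigma$.} Take $f=\frac H2\max_{j\le k}y_j$. Then $\phi^*\le-Hr/(2\sqrt k)+\epsilon/2\le-2\epsilon$. As in Theorem~\ref{thm:lowns}, $\phi(\bar x)\ge-\delta HR/2$ on the good event. Take $\delta$ small and $d$ large.

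\emph{Case 3: $k\le A/100$.} Put $c=L/1800$ and $y_0=R/\sqrt k$, and define
\begin{gather*}
q(x)=\frac c2\sum_{j=1}^k\big(|y_{j-1}-y_j|-4\delta R\big)_+^2,\qquad\bar q(x)=8c(\|x\|^2-R^2),\\
f(x)=\max_{0\le\theta\le1}\big\{(1-\theta)q(x)+\theta\bar q(x)-\tfrac12cR^2\theta^2\big\}.
\end{gather*}
The function $f$ is convex and equals $q$ on $X$. Its gradient is $(1-\theta)\nabla q+\theta\nabla\bar q$, where $\theta$ is the projection of $(\bar q-q)/(cR^2)$ onto $[0,1]$. Since $q\le\frac c2(R+2\|x\|)^2$, we have $\theta=1$ for $\|x\|\ge2R$. For $\|x\|\le2R$ we have $\|\nabla q\|\le10cR$ and $\|\nabla\bar q\|\le32cR$. Both gradients are $16c$-Lipschitz. So $\nabla f$ is Lipschitz with constant $16c+42^2c\le L$.

A query with $\|x\|\ge2R$ exposes nothing. On the good event, if $v_j,\dots,v_k$ are unexposed, any other query has $|y_{l-1}-y_l|\le4\delta R$ for all $l>j$. It therefore exposes no $v_l$ with $l>j$. So $v_k$ is unexposed after $k-1$ calls, and $|y_k|\le\delta R$ at the output.

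Now consider $Q(y)=\frac c2\sum_{j=1}^k(y_{j-1}-y_j)^2+\frac\mu2\sum_{j=1}^ky_j^2$. Its minimizer is
\[
y_j^*=y_0\frac{\cosh((k+\frac12-j)\alpha)}{\cosh((k+\frac12)\alpha)},\qquad2\cosh\alpha=2+\frac\mu c,\qquad0\le\alpha\le\sqrt{\mu/c}.
\]
Thus $\|y^*\|\le R$ and $y_k^*\ge y_0e^{-k\alpha}$. We have $\phi^*\le Q(y^*)$, and $\phi(x)\ge Q(y)-o(1)$ uniformly on $X$ as $\delta\to0$. By the Cauchy--Schwarz inequality, $Q(y)-Q(y^*)\ge\frac c{2k}(y_k-y_k^*)^2$. So the error is at least $cDk^{-2}e^{-2k\alpha}-o(1)$.

Put $t=\sqrt{\mu D/\epsilon}$. The bound $k\le A/100$ gives $e^{2k\alpha}\le1+t$ and $cD/k^2\ge5LD/A^2$. The inequality $\log(1+t)\le t/\sqrt{1+t}$ gives $LD/A^2\ge(1+t)\epsilon$. Hence the error is at least $5\epsilon-o(1)$ on the good event.
\end{proof}

\begin{theorem}\label{thm:lowcomp}
For all $b$, all parameters in \eqref{smooth}--\eqref{chi}, and all $\epsilon>0$, expected error $\epsilon$ can be reached with $44\,\cC(\epsilon/60)$ calls. In sufficiently high dimension, every method that guarantees this error makes at least $\cC(32\epsilon)/4800$ calls in expectation on some instance. Both quantities are within universal factors of $\cC(\epsilon)$.
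\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:comp}. The last claim follows from $\cN_i(\epsilon/m)\le m^2\cN_i(\epsilon)$ for $m\ge1$.

Each map $t\mapsto t/\cN_i(t)$ is an increasing bijection of $(0,\infty)$. So we can choose $\lambda$ and $\epsilon_i$ with $\epsilon_i=\lambda\cN_i(\epsilon_i)$ and $\sum_i\epsilon_i=32\epsilon$. Take the separable sum of independent instances from Lemma~\ref{lem:one} with accuracies $\epsilon_i$.

Let $\nu_i$ count the calls of block $i$. Simulating the other blocks turns the method into a one-block method for block $i$. We stop it before the number of calls reaches $\cN_i(\epsilon_i)/600$. The lemma and Markov's inequality then show that the original method has error at least $\epsilon_i/4$ in block $i$ with probability at least $\frac14-600\,\E\nu_i/\cN_i(\epsilon_i)$. The block errors are nonnegative and add up, so
\[
\epsilon\ge\sum_i\frac{\epsilon_i}4\Big(\frac14-\frac{600\,\E\nu_i}{\cN_i(\epsilon_i)}\Big)=2\epsilon-150\lambda\sum_i\E\nu_i .
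\]
Hence $\sum_i\E\nu_i\ge\epsilon/(150\lambda)=\sum_i\cN_i(\epsilon_i)/4800\ge\cC(32\epsilon)/4800$.
\end{proof}

\subsection{Methods with feasible queries}

It remains to show that Theorem~\ref{thm:comp} needs access to the oracle outside $X$. Consider problems with $L_i=1$, $H_i=\sigma_i=0$, $\chi_i=0$, and $X_i$ contained in the unit ball. With $\epsilon_i=D_i=\frac12$, Algorithm~\ref{alg2} makes $2b$ calls and has expected error at most $30b$.

\begin{theorem}\label{thm:feas}
Let $b\ge4$ and $k\ge1$. There are sets $X_i$ as above such that every method making at most $k\lfloor b/4\rfloor$ calls, all at points of $X$, has expected error at least $b^2/(18k\,4^k)$ on some instance of this class. In particular, such methods need $\Omega(b\log b)$ calls to guarantee error $O(b)$.
\end{theorem}

\begin{proof}
Give each block $k$ slots, and let $X_i=\{x^{(i)}:\|x_{ij}\|\le k^{-1/2}\text{ for all }j\}$. Put $Y_0=1$ and
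\[
Y_j=\frac{\sqrt k}b\sum_{i=1}^by_{ij},\qquad r_j=(2Y_{j-1}-Y_j-1)_+,\qquad f(x)=\frac{b^2}{18k}\sum_{j=1}^kr_j^2 .
\]
The linear parts of the maps $x^{(i)}\mapsto Y$ and $Y\mapsto(2Y_{j-1}-Y_j)_j$ have norms at most $\sqrt k/b$ and $3$. So $f$ is convex and satisfies \eqref{smooth} with $L_i=1$ and $H_i=0$. At $x_{ij}=v_{ij}/\sqrt k$ all $Y_j$ equal $1$, and hence $f^*=0$.

Take $\delta=1/12$, and take $d$ so large that the good event has probability at least $3/4$. Split the calls into $k$ consecutive batches of size $\lfloor b/4\rfloor$. We claim that on the good event no call in batch $j$ exposes a vector $v_{il}$ with $l>j$.

Suppose that this holds for all calls before a given call of batch $j$. Then for each $l\ge j$, at most $b/4$ of the vectors $v_{1l},\dots,v_{bl}$ are exposed. Since the query is feasible, $|Y_l|\le\frac14+\delta=\frac13$ for $l\ge j$. So $r_l=0$ for $l>j$, and $\partial f/\partial Y_l=0$ for $l>j$. This proves the claim.

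In the same way, $Y_k\le1/3$ at the output. From $1-Y_j\le2(1-Y_{j-1})+r_j$ we obtain
\[
\frac23\le\sum_{j=1}^k2^{k-j}r_j\le\Big(\frac{4^k}3\sum_{j=1}^kr_j^2\Big)^{1/2}.
\]
Thus $f(\bar x)\ge\frac43\,b^2/(18k\,4^k)$ on the good event, which gives the stated bound. For the last claim, take $k=\lfloor\frac14\log_2b\rfloor$. The error is then at least $b^{3/2}/(18k)$.
\end{proof}

\section{Conclusions}\label{sec:end}

With block oracles, a jointly convex problem is no harder in the worst case than a separable problem with the same block parameters. For the nonsmooth problems of Dang and Lan this holds exactly, for every vector of budgets and with feasible queries. For composite problems it holds up to universal constants, for any mixture of smooth, nonsmooth, noisy and strongly convex blocks. In that setting it requires queries outside the feasible set.

Both methods take the block parameters as input, and the guarantee of the second method is in expectation. The lower bounds concern blocks of large dimension. We have not addressed blocks of fixed small dimension, or the nonconvex problems also studied in \cite{DL}.

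\end{document}
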